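\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PL}{\mathcal P_\sigma}
\newcommand{\ee}{\mathbf e_2}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title[A short proof of data assimilation for B\'enard convection]
{A short proof of continuous data assimilation for 2D B\'enard convection
from velocity measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two theorems of Farhat, Jolly and Titi state that nudging the velocity alone
recovers both the velocity and the temperature of two-dimensional B\'enard
convection between no-slip walls. We give a short proof of both, including
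well-posedness. One energy computation covers the two classes of observables
and reduces convergence to a pair of scalar differential inequalities. No bound
on the temperature gradient and no generalized Gronwall lemma is used. For low
modes and volume elements, the only estimates needed on the reference solution
are the maximum principle and the energy inequality. Our conditions on the
relaxation parameter are explicit, and they follow from the original ones once
the unspecified constants there are fixed large enough.
\end{abstract}

\maketitle

{\bf MSC Subject Classifications:} 35Q35, 93C20, 76D05, 34D06.

{\bf Keywords:} Continuous data assimilation, nudging, B\'enard convection,
no-slip boundary conditions.

\section{Introduction}\label{intro}

A forecast needs a complete initial state, but instruments record only some of
the variables, and only on a coarse grid. Continuous data assimilation uses the
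equations of motion to turn a time series of such records into an approximation
of the full state. For dissipative systems this is made plausible by the theory
of determining parameters, which began with \cite{FP}; see also \cite{JT}. The
nudging method of \cite{AT,AOT} feeds the mismatch between computed and observed
data back into the model. It accepts any data from which a reasonable
interpolant $I_h$, of resolution $h$, can be built.

We consider a fluid layer $\Omega=(0,L)\times(0,1)$ heated from below. Its
velocity $u$, and the deviation $\theta$ of its temperature from the conduction
profile, satisfy
\begin{subequations}\label{Bous}
\begin{align}
&\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=\theta\ee,
\qquad \nabla\cdot u=0,\label{Bous1}\\
&\partial_t\theta-\kappa\Delta\theta+u\cdot\nabla\theta=u\cdot\ee .
\label{Bous2}
\end{align}
\end{subequations}
All unknowns are $L$-periodic in $x_1$, and $u,\theta$ vanish on the walls
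$x_2=0,1$. The Rayleigh number is $1/(\nu\kappa)$ and the Prandtl number is
$\nu/\kappa$. For the global theory of \eqref{Bous} see \cite{FMT,T97}.

Farhat, Jolly and Titi \cite{FJT} proposed to recover $(u,\theta)$ from $I_h(u)$
alone by solving
\begin{subequations}\label{DA}
\begin{align}
&\partial_tv-\nu\Delta v+(v\cdot\nabla)v+\nabla\tilde p
=\eta\ee-\mu I_h(v-u),\qquad \nabla\cdot v=0,\\
&\partial_t\eta-\kappa\Delta\eta+v\cdot\nabla\eta=v\cdot\ee,
\end{align}
\end{subequations}
with the same boundary conditions and a guessed initial state $(v_0,\eta_0)$.
They treat two types of linear interpolants. For the first type (low modes,
volume elements) the interpolation error is controlled by the $H^1$ norm. The
second type (nodal values) also requires the $H^2$ norm. Their main results,
\cite[Theorems 3.2 and 3.3]{FJT}, assert for the two types that \eqref{DA} has a
unique global solution, which converges exponentially to $(u,\theta)$, when
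$\mu$ is large and $\mu h^2$ is small.

The proofs in \cite{FJT} are two separate chains of estimates. Both rest on
uniform $H^1$ bounds on the attractor, and the first also invokes the
generalized Gronwall lemma of \cite{JT}. Existence is left to a Galerkin
argument. Later work treats stress-free walls \cite{FLT,CJTW} and three
dimensions \cite{BB}. The abstract theory of \cite{DHPZ} assumes that the whole
state is observed.

Our proof has three steps.
\begin{enumerate}
\item We write the temperature error equation in terms of the total
temperature. Its two coupling terms then merge into a single divergence, which
the maximum principle controls.
\item We estimate the velocity error once, for both types of interpolant. The
two resulting inequalities are kept separate, and convergence follows when the
product of their coupling coefficients is small compared with the product of
their damping rates.
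\item For the first type, the one time-dependent coefficient is the enstrophy
of $u$. We remove it by using the exponential of the kinetic energy of $u$ as an
integrating factor.
\end{enumerate}
Local well-posedness, for both types at once, is a contraction argument.

These ingredients have precedents. The maximum principle is from \cite{FMT}.
The closest earlier argument is that of Farhat, Lunasin and Titi \cite{FLT},
who already integrate by parts and use $\|\theta\|_{L^\infty}$ in the
temperature error equation. The splitting of the feedback term is from
\cite{AOT}, and maximal regularity is applied to nudged systems in \cite{DHPZ}.
Step (2) is a small-gain argument with a vector Lyapunov function
\cite{Bellman}. Exponential weights like the one in step (3) are used by Hairer
and Mattingly \cite{HM} for the stochastic Navier--Stokes equations. The
continuity argument in Theorem \ref{th2} is that of \cite{FJT}.

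The conditions on $\mu$ in \cite{FJT} contain two unspecified constants, $c_1$
and $c$, either of which may be enlarged. Corollary \ref{cor} recovers both
theorems with their printed conditions, for all $\nu,\kappa,L$, and says how
large the constants must be. They depend only on $L$, with one exception: for
the first type, in the low Prandtl number range $1<\kappa<1/\nu$, our $c$ also
depends on $\kappa$.

Section \ref{pre} fixes the notation and proves three short lemmas. Section
\ref{conv} contains the theorems. Section \ref{disc} discusses the exception
just mentioned, and two points at which the original proofs need repair.

\section{Preliminaries}\label{pre}

We use the spaces of \cite{FJT}; see \cite{CF,T01} for background. Thus
$H_1=L^2(\Omega)$, and $V_1$ consists of the $H^1$ functions that are periodic
in $x_1$ and vanish on the walls. The divergence-free fields in $V_1\times V_1$
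form $V_0$, whose closure in $L^2$ is $H_0$. Let $\PL$ be the orthogonal
projection onto $H_0$. We write $(\cdot,\cdot)$ and $|\cdot|$ for the $L^2$ inner
product and norm, and $\|\varphi\|=|\nabla\varphi|$.

The operators $A_0=-\PL\Delta$ and $A_1=-\Delta$, with domains
$\cD(A_i)=V_i\cap H^2$, are self-adjoint with compact inverse. The least
eigenvalue of each is $\lambda_1=\pi^2$. The maps
$B_0(v,w)=\PL(v\cdot\nabla)w$ and $B_1(v,\xi)=v\cdot\nabla\xi$ satisfy
$\langle B_i(v,\varphi),\varphi\rangle=0$ for $v\in V_0$ and $\varphi\in V_i$.
Ladyzhenskaya's inequality and the elliptic estimate
$\|\varphi\|_{H^2}\le C|A_i\varphi|$ give
\begin{equation}\label{lady}
\|\varphi\|_{L^4}^2\le c_1|\varphi|\,\|\varphi\|,\qquad
\|\nabla\varphi\|_{L^4}^2\le c_1\|\varphi\|\,|A_i\varphi|,
\end{equation}
for $\varphi$ in $V_i$ and in $\cD(A_i)$, respectively. We fix one constant
$c_1=c_1(L)\ge L^{-1/2}$ that is large enough for \eqref{lady} and for the next
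lemma. That lemma is needed only for the second type of interpolant. It uses
the harmonicity of the Stokes pressure, a fact also exploited in \cite{LLP}.

\begin{lemma}\label{wall}
If $v\in V_0$ and $w\in\cD(A_0)$, then
$|(B_0(v,w),A_0w)|\le c_1\|v\|\,\|w\|\,|A_0w|$.
\end{lemma}

\begin{proof}
Write $A_0w=-\Delta w+q$. Since $v$ is divergence-free and vanishes on the walls,
\[
|((v\cdot\nabla)w,\Delta w)|
=\Big|\sum_j((\partial_jv\cdot\nabla)w,\partial_jw)\Big|
\le\|v\|\,\|\nabla w\|_{L^4}^2\le C\|v\|\,\|w\|\,|A_0w|.
\]
The field $q=(I-\PL)\Delta w$ is a divergence-free gradient, so it is harmonic.
Let $\delta(x)$ be the distance to the walls. The mean value property on the
disc of radius $\delta(x)$ about $x$ gives
$\|\delta q\|_{L^\infty}\le C|q|\le C|A_0w|$. By Hardy's inequality
$|v/\delta|\le2\|v\|$, so
\[
|((v\cdot\nabla)w,q)|\le|v/\delta|\,\|w\|\,\|\delta q\|_{L^\infty}
\le C\|v\|\,\|w\|\,|A_0w|.
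\]
All the constants depend only on $L$.
\end{proof}

Throughout, $(u,\theta)$ is a trajectory in the global attractor of
\eqref{Bous}. We use only that it is a strong solution, defined for all
$t\in\mathbb R$ and bounded in $H_0\times H_1$. Here \emph{strong} means
continuous in $V_0\times V_1$ and locally square integrable in
$\cD(A_0)\times\cD(A_1)$. The centered total temperature is
\[
S=\theta+\tfrac12-x_2 .
\]

\begin{lemma}\label{ref}
We have $\|S\|_{L^\infty}\le\frac12$, and
\begin{equation}\label{energy}
\frac{d}{dt}|u|^2+\nu\|u\|^2\le\frac{L}{4\nu\lambda_1},\qquad
|u|^2\le\frac{L}{4\nu^2\lambda_1^2}.
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{Bous2} says that $\partial_tS-\kappa\Delta S+u\cdot\nabla S=0$.
For either sign, $\zeta=(\pm S-\frac12)_+$ belongs to $V_1$, and testing with
$\pm\zeta$ gives $\frac12\frac{d}{dt}|\zeta|^2+\kappa\|\zeta\|^2=0$. Hence
$|\zeta(t)|\le e^{-\kappa\lambda_1(t-s)}|\zeta(s)|$, and letting $s\to-\infty$
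shows that $\zeta=0$. Next, $(S-\theta)\ee$ is a gradient, so \eqref{Bous1} gives
\[
\frac{d}{dt}|u|^2+2\nu\|u\|^2=2(S\ee,u)\le(L/\lambda_1)^{1/2}\|u\|
\le\nu\|u\|^2+\frac{L}{4\nu\lambda_1}.
\]
For the bound on $|u|^2$, use $\|u\|^2\ge\lambda_1|u|^2$ and integrate from
$-\infty$.
\end{proof}

\begin{lemma}\label{gain}
Let $a,b,d,\sigma>0$ satisfy $4bd\le a\sigma$, and put $\rho=2b/\sqrt{a\sigma}$.
Let $X,Y\ge0$ be absolutely continuous on $[0,T]$, with
\[
X'+aX\le bY,\qquad Y'+\sigma Y\le dX .
\]
Then $\max\{X(t),\rho Y(t)\}\le(X(0)+\rho Y(0))\,e^{-t\min\{a,\sigma\}/2}$ on
$[0,T]$.
\end{lemma}

\begin{proof}
In the variables $X$ and $Z=\rho Y$, both coupling coefficients are at most
$\frac12\sqrt{a\sigma}$. Therefore
\[
(X^2+Z^2)'\le-2aX^2-2\sigma Z^2+2\sqrt{a\sigma}\,XZ\le-aX^2-\sigma Z^2 .
\qedhere
\]
\end{proof}

\section{Convergence Results}\label{conv}

Put $Rw=\PL(w-I_hw)$. We label the two types of interpolant by $k=0$ and $k=1$.
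As in \cite{FJT}, they are defined by
\begin{align}
|Rw|^2&\le c_0^2h^2\|w\|^2, && w\in V_0 &&(k=0),\label{app0}\\
|Rw|^2&\le\tfrac12c_0^2h^2\|w\|^2+\tfrac14c_0^4h^4|A_0w|^2,
&& w\in\cD(A_0)&&(k=1).\label{app1}
\end{align}
We always assume that $\mu>0$ and $\mu c_0^2h^2\le\nu$. Then
\begin{equation}\label{R}
\mu^2|Rw|^2\le
\begin{cases}
\mu\nu\|w\|^2,&k=0,\\
\frac12\mu\nu\|w\|^2+\frac14\nu^2|A_0w|^2,&k=1.
\end{cases}
\end{equation}
System \eqref{DA} becomes
\begin{subequations}\label{DAf}
\begin{align}
&v'+(\nu A_0+\mu)v=\mu Rv+\PL(\eta\ee)-B_0(v,v)+\mu\PL I_hu,\\
&\eta'+\kappa A_1\eta=v\cdot\ee-B_1(v,\eta).
\end{align}
\end{subequations}
Its phase space is $V_0\times V_1$ if $k=0$, and $V_0\times H_1$ if $k=1$. A
\emph{solution} on $[0,T]$ is required to satisfy
\begin{equation}\label{class}
\begin{aligned}
v&\in C([0,T];V_0)\cap L^2(0,T;\cD(A_0)),& v'&\in L^2(0,T;H_0),\\
\eta&\in C([0,T];V_1)\cap L^2(0,T;\cD(A_1)),& \eta'&\in L^2(0,T;H_1)&&(k=0),\\
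\eta&\in C([0,T];H_1)\cap L^2(0,T;V_1),& \eta'&\in L^2(0,T;V_1')&&(k=1).
\end{aligned}
\end{equation}
These are the classes used in \cite{FJT}. In them the energy identities below
are justified by the Lions--Magenes lemma \cite[Ch.~III, Lemma 1.2]{T01}.

The next proposition is the only estimate of the error that we need.

\begin{proposition}\label{key}
Let $(v,\eta)$ be a solution of \eqref{DAf}. Put $w=v-u$, $\xi=\eta-\theta$, and
\[
X=|A_0^{k/2}w|^2,\qquad Y=|\xi|^2,\qquad
K=\begin{cases}c_1\|u\|,&k=0,\\
c_1\big(\|v\|+\lambda_1^{-1/2}|A_0u|\big),&k=1.\end{cases}
\]
Then
\begin{equation}\label{pair}
X'+\Big(\mu-\frac{2K^2}{\nu}\Big)X\le\frac{2\lambda_1^{k-1}}{\nu}\,Y,
\qquad
Y'+\kappa\lambda_1Y\le\frac{1}{4\kappa\lambda_1^{k}}\,X .
\end{equation}
\end{proposition}

\begin{proof}
Since $w\cdot\nabla\theta-w\cdot\ee=\nabla\cdot(Sw)$, the errors satisfy
\begin{align}
&w'+(\nu A_0+\mu)w=\mu Rw-B_0(v,w)-B_0(w,u)+\PL(\xi\ee),\label{w}\\
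&\xi'+\kappa A_1\xi+B_1(v,\xi)=-\nabla\cdot(Sw).\label{xi}
\end{align}
Test \eqref{xi} with $2\xi$. By Lemma \ref{ref},
\[
Y'+2\kappa\|\xi\|^2=2(Sw,\nabla\xi)\le|w|\,\|\xi\|
\le\kappa\|\xi\|^2+\frac{|w|^2}{4\kappa}.
\]
Poincar\'e's inequality now gives the second inequality in \eqref{pair}.

Test \eqref{w} with $A_0^kw$, and put $D=|A_0^{(k+1)/2}w|^2$. The left side is
$\frac12X'+\nu D+\mu X$. By \eqref{R}, the square of $\mu(Rw,A_0^kw)$ is at most
$(\mu X)(\nu D)$ if $k=0$, and at most
$\frac12(\mu X)(\nu D)+\frac14(\nu D)^2$ if $k=1$. In both cases
\[
\mu(Rw,A_0^kw)\le\tfrac12(\nu D+\mu X).
\]
The two advection terms contribute at most $K\sqrt{XD}$. Indeed, for $k=0$ the
first vanishes and the second is at most $\|u\|\,\|w\|_{L^4}^2$, so \eqref{lady}
applies. For $k=1$ use Lemma \ref{wall} and
\[
|B_0(w,u)|\le\|w\|_{L^4}\|\nabla u\|_{L^4}\le c_1\lambda_1^{-1/2}\|w\|\,|A_0u|.
\]
The buoyancy term contributes at most
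$|\xi|\,|A_0^kw|\le(\lambda_1^{k-1}YD)^{1/2}$. Altogether,
\begin{equation}\label{XD}
X'+\nu D+\mu X\le2\Big(K\sqrt X+\sqrt{\lambda_1^{k-1}Y}\Big)\sqrt D
\le\nu D+\frac2\nu\big(K^2X+\lambda_1^{k-1}Y\big).
\end{equation}
This is the first inequality in \eqref{pair}.
\end{proof}

Solutions exist locally because the interpolation error is at most half of the
principal part of the equation.

\begin{proposition}\label{local}
For each $(v_0,\eta_0)$ in the phase space, \eqref{DAf} has a unique solution on
a maximal interval $[0,T_*)$. On compact subintervals it depends continuously
on $(v_0,\eta_0)$ in the norm of the phase space. If $T_*<\infty$, then
$\int_0^{T_*}\|v\|_{L^4}^4\,dt=\infty$.
\end{proposition}

\begin{proof}
Let $E=H_0\times H_1$ if $k=0$, and $E=H_0\times V_1'$ if $k=1$. The operator
$\Lambda=\operatorname{diag}(\nu A_0+\mu,\kappa A_1)$ is positive and
self-adjoint in $E$. Put $[z]_s=\|\Lambda^{s/2}z\|_E$, so that $[\,\cdot\,]_1$ is
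an equivalent norm on the phase space. For $z=(v,\eta)$, write \eqref{DAf} as
\[
z'+\Lambda z=F(z):=Mz+Q(z,z)+f,
\]
where $Mz=(\mu Rv+\PL(\eta\ee),v\cdot\ee)$,
$Q(z,\tilde z)=-(B_0(v,\tilde v),B_1(v,\tilde\eta))$, and
$f=(\mu\PL I_hu,0)\in L^2_{\rm loc}(\mathbb R;E)$. Each line of \eqref{R} implies
$\mu|Rv|\le\frac12|(\nu A_0+\mu)v|$. With \eqref{lady} this gives
\begin{equation}\label{MQ}
[Mz]_0\le\tfrac12[z]_2+C[z]_1,\qquad
[Q(z,\tilde z)]_0\le C\|v\|_{L^4}[\tilde z]_1^{1/2}[\tilde z]_2^{1/2}.
\end{equation}
For $k=1$ we have used $B_1(v,\tilde\eta)=\nabla\cdot(\tilde\eta v)$. Here $C$
may depend on $\nu,\kappa,\mu,L$.

Give the class \eqref{class} the complete norm
$\|z\|_T^2=[z(0)]_1^2+\int_0^T[z'+\Lambda z]_0^2\,dt$. Expanding the square shows
that $\|z\|_T^2$ bounds both $\sup_t[z]_1^2$ and $\int_0^T[z]_2^2\,dt$. Since
$\|v\|_{L^4}\le C[z]_1$, on the ball of radius $r$ we get from \eqref{MQ}
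\begin{equation}\label{lip}
\|F(z)-F(\tilde z)\|_{L^2(0,T;E)}
\le\big(\tfrac12+CT^{1/2}+CrT^{1/4}\big)\|z-\tilde z\|_T
\le\tfrac34\|z-\tilde z\|_T,
\end{equation}
provided that $T=T(r)\le1$ is small. Let $\Phi(z)$ be the solution $y$ of
$y'+\Lambda y=F(z)$, $y(0)=z_0$, obtained by eigenfunction expansion. If
$r\ge4[z_0]_1+4\|f\|_{L^2(0,1;E)}$, then $\|\Phi(0)\|_T\le r/4$. So $\Phi$ is a
contraction of the ball into itself, and its fixed point is a solution.

By \eqref{lip}, any two solutions in the ball satisfy
$\|z-\tilde z\|_T\le4[z(0)-\tilde z(0)]_1$. Since $r$ may be taken arbitrarily
large, repeating the step gives uniqueness, continuous dependence, and
continuation for as long as $[z]_1$ stays bounded. Finally, test the equation
with $\Lambda z$. By \eqref{MQ} and Young's inequality,
\[
\frac{d}{dt}[z]_1^2\le C\big(1+\|v\|_{L^4}^4\big)[z]_1^2+C[f]_0^2,
\]
and Gronwall's inequality gives the last assertion.
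\end{proof}

In both theorems the rate of convergence is
$\gamma=\min\{\mu/4,\kappa\lambda_1/2\}$. For the first one we put
\begin{equation}\label{N}
N:=\frac{2c_1^2}{\nu^2}\sup_{t\ge0}|u(t)|^2\le\frac{c_1^2L}{2\nu^4\lambda_1^2},
\end{equation}
where the inequality comes from \eqref{energy}.

\begin{theorem}\label{th1}
Assume \eqref{app0}, $\mu>0$ and $\mu c_0^2h^2\le\nu$. For every
$(v_0,\eta_0)\in V_0\times V_1$, system \eqref{DAf} has a unique global solution,
which depends continuously on $(v_0,\eta_0)$ in $V_0\times V_1$. If in addition
\begin{equation}\label{mu1}
\mu\ge\max\Big\{\frac{c_1^2L}{\nu^3\lambda_1},\
\frac{4e^{N}}{\nu\kappa^2\lambda_1^2}\Big\},
\end{equation}
then $|v(t)-u(t)|^2+|\eta(t)-\theta(t)|^2=O(e^{-\gamma t})$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Suppose that $T_*<\infty$. Then $K=c_1\|u\|$ is bounded on $[0,T_*)$, and by
\eqref{pair} so are $X$ and $Y$. The first inequality in \eqref{XD} then shows
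that $D$ is integrable, and hence so is $\|w\|_{L^4}^4\le c_1^2XD$. As $v=u+w$,
this contradicts Proposition \ref{local}.

Now assume \eqref{mu1}, and put $\phi=2c_1^2|u|^2/\nu^2$. Then $0\le\phi\le N$,
and \eqref{energy} gives
\[
\phi'+\frac{2K^2}{\nu}\le\frac{c_1^2L}{2\nu^3\lambda_1}\le\frac\mu2 .
\]
By \eqref{pair}, the function $\tilde X=e^{\phi}X\ge X$ therefore satisfies
\[
\tilde X'+\frac\mu2\tilde X\le\frac{2e^N}{\nu\lambda_1}Y,\qquad
Y'+\kappa\lambda_1Y\le\frac1{4\kappa}\tilde X .
\]
For this pair the hypothesis $4bd\le a\sigma$ of Lemma \ref{gain} is the second
bound in \eqref{mu1}. The lemma gives the decay.
\end{proof}

\begin{theorem}\label{th2}
Assume \eqref{app1} and $\mu c_0^2h^2\le\nu$. Let $(v_0,\eta_0)\in V_0\times H_1$,
and let $\beta_0,\beta_1,K_3>0$ be such that, for all $t\ge0$,
\[
\|v_0\|^2,\ \|u(t)\|^2\le\beta_0,\qquad
|\eta_0|^2,\ |\theta(0)|^2\le\beta_1,\qquad |A_0u(t)|^2\le K_3 .
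\]
If
\begin{equation}\label{mu2}
\mu\ge\max\Big\{\frac{96c_1^2(\beta_0+\beta_1)}{\nu}+\frac{8c_1^2K_3}{\nu\lambda_1},\
\frac{4}{\nu\kappa^2\lambda_1^2},\ \frac{32}{\nu^2\kappa\lambda_1}\Big\},
\end{equation}
then \eqref{DAf} has a unique global solution, and
$\|v(t)-u(t)\|^2+|\eta(t)-\theta(t)|^2=O(e^{-\gamma t})$ as $t\to\infty$.
\end{theorem}

\begin{proof}
Put $\beta=\beta_0+\beta_1$, so that $X(0)+Y(0)\le4\beta$. Consider any interval
$[0,T]\subset[0,T_*)$ on which $X\le5\beta$. There
$\|v\|^2\le2X+2\beta_0\le12\beta$, and so
\[
\frac{2K^2}{\nu}\le\frac{4c_1^2}{\nu}\Big(12\beta+\frac{K_3}{\lambda_1}\Big)
\le\frac\mu2 .
\]
Thus \eqref{pair} gives the system of Lemma \ref{gain}, with $a=\mu/2$,
$b=2/\nu$, $\sigma=\kappa\lambda_1$ and $d=1/(4\kappa\lambda_1)$. The last two
bounds in \eqref{mu2} say that $4bd\le a\sigma$ and $\rho\le1$. Hence
\[
\max\{X(t),\rho Y(t)\}\le4\beta e^{-\gamma t}\qquad\text{on }[0,T].
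\]
The continuous function $X$ therefore never reaches $5\beta$, and this estimate
holds on all of $[0,T_*)$. In particular $v$ is bounded in $V_0\subset L^4$, so
$T_*=\infty$ by Proposition \ref{local}.
\end{proof}

It remains to compare \eqref{mu1} and \eqref{mu2} with the conditions of
\cite[Theorems 3.2 and 3.3]{FJT}. These are, respectively,
\begin{align}
\mu&\ge\frac{8}{\kappa\lambda_1}+\frac{8c_1^2a_3}{\nu}
+\frac{8c_1^4J_1b_3}{\kappa^2\lambda_1\nu},\label{old1}\\
\mu&\ge\frac{96c_1^2(\beta_0+\beta_1)}{\nu}+\frac{8c_1^2K_3}{\nu\lambda_1}
+\frac{4c_1^2J_1}{\kappa\lambda_1}+4\frac{\lambda_1^2+1}{\kappa\lambda_1^2}.
\label{old2}
\end{align}
There $J_0$, $J_1$ and $K_3$ denote bounds for $\|u\|^2$, $\|\theta\|^2$ and
$|A_0u|^2$ on the attractor, $\beta_0\ge\max\{J_0,\|v_0\|^2\}$ and
$\beta_1\ge\max\{J_1,|\eta_0|^2\}$. By their definitions in
\cite[Proposition 2.5]{FJT},
\[
a_3=\frac{cL(1+\lambda_1^{1/2})}{\nu^2\lambda_1},\qquad
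b_3\ge\frac{cL}{\nu\kappa\lambda_1^{1/2}},\qquad
b_1=\frac{cLa_3}{\kappa^3\nu^2\lambda_1},\qquad J_1\ge b_3e^{b_1}.
\]
The constant $c$ is not specified, and the bounds remain true if it is
increased.

\begin{corollary}\label{cor}
Let $c\ge1$. Then \eqref{old2} implies \eqref{mu2}. If moreover $\nu\kappa\ge1$
or $c\ge c_1L^{-1/2}\kappa^{3/2}$, then \eqref{old1} implies \eqref{mu1}. With
such a choice of $c$, Theorems 3.2 and 3.3 of \cite{FJT} hold for all
$\nu,\kappa,L>0$.
\end{corollary}

\begin{proof}
Since $c_1^2L\ge1$ and $\lambda_1>1$,
\begin{equation}\label{b3}
c_1^2J_1\ge c_1^2b_3\ge\frac{1}{\nu\kappa\lambda_1^{1/2}}
\ge\frac{1}{\nu\kappa\lambda_1}.
\end{equation}
So the third term of \eqref{old2} is at least $4/(\nu\kappa^2\lambda_1^2)$, and
the first is at least $96/(\nu^2\kappa\lambda_1)$. This gives \eqref{mu2}. Also
$|\theta(0)|^2\le J_1\le\beta_1$, so Theorem \ref{th2} applies.

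The second term of \eqref{old1} exceeds $c_1^2L/(\nu^3\lambda_1)$. If
$\nu\kappa<1$, then by \eqref{b3} its third term is at least
$8e^{b_1}/(\nu\kappa^2\lambda_1^2)$, and by \eqref{N}
\[
b_1\ge\frac{c^2L^2}{\kappa^3\nu^4\lambda_1^2}
\ge\frac{c_1^2L}{\nu^4\lambda_1^2}\ge N .
\]
If $\nu\kappa\ge1$, then the right side of
\[
\tfrac12\big(|u|^2+|\theta|^2\big)'
\le2|u|\,|\theta|-\lambda_1\big(\nu|u|^2+\kappa|\theta|^2\big)
\]
is negative definite, so the only trajectory bounded on $\mathbb R$ is zero. Then
$N=0$, and the first term of \eqref{old1} exceeds $4/(\nu\kappa^2\lambda_1^2)$.
\end{proof}

\section{Discussion and final remarks}\label{disc}

The argument above also repairs two points in the proofs of \cite{FJT}, as they
appear in the arXiv version. The first is in the proof of Theorem 3.2 there. A
coefficient $\alpha(t)$ is shown to have mean at least $\mu/2$ on unit intervals,
and the generalized Gronwall lemma is then applied to $\min\{m,\alpha(t)\}$,
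where $m=\frac12\lambda_1\min\{\nu,\kappa\}$. Truncation need not preserve a
positive mean. If $\alpha=\mu$ on three quarters of each unit interval and
$\alpha=-\mu$ on the rest, the truncated mean is negative once $\mu>3m$. The
weight $e^\phi$ replaces this step, and the factor $e^N$ in \eqref{mu1} pays for
the temporary growth of the velocity error. The second point is in the proof of
Theorem 3.3 there, where two integrations by parts treat $A_0$ as $-\Delta$. At
no-slip walls these operators differ by the field $q$ of Lemma \ref{wall}. That
lemma justifies the estimate of the advection term, and we do not integrate the
buoyancy term by parts.

We now state exactly what is not proved. In Corollary \ref{cor}, the lower bound
on $c$ depends only on $L$, except for \eqref{old1} in the range
$1<\kappa<1/\nu$. In that range $\kappa^{3/2}<(\nu/\kappa)^{-3/4}$. So one value
of $c$ serves all Rayleigh numbers, as long as the Prandtl number is bounded
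below. We do not prove that \eqref{old1} suffices with $c$ bounded as the Prandtl
number tends to zero. By the previous paragraph, the argument of \cite{FJT} does
not prove this either.

The direct repair of that argument is to make $\alpha$ positive pointwise, by
replacing $a_3,b_3$ with $J_0,J_1$ in \eqref{old1}. Our proof gives this version
for all parameters and every $c\ge1$. Indeed, with $\phi=0$ the proof of Theorem
\ref{th1} needs only
\[
\mu\ge\max\Big\{\frac{4c_1^2J_0}{\nu},\ \frac{4}{\nu\kappa^2\lambda_1^2}\Big\}.
\]
The second term of the repaired condition gives the first of these bounds. The
other comes from its first term if $\nu\kappa\ge1$, and from its third term and
\eqref{b3} if $\nu\kappa<1$.

\end{document}
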